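\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,dsfont}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\def\d{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\id}{\mathds{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Risk diversification for arbitrary L\'evy processes\\ and the critical time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all L\'evy processes for which diversification across iid copies increases risk, in first-order stochastic dominance, at every time horizon. No assumption is made on the generating triplet, which settles the infinite variation case left open by Liu and Mao. The non-diversification phenomenon occurs exactly when there is no Gaussian part, the transformed positive L\'evy tail is subadditive, the transformed negative tail is superadditive, and the first dominates the second. The reverse diversification order holds exactly when there is no Gaussian part and $x^2\nu(\d x)$ has an increasing density on the whole line. We then give a necessary and sufficient condition for the reverse diversification order at a single horizon. It shows that every L\'evy process has a critical horizon, possibly zero or infinite, before which this order fails and from which on it holds. Multidimensional processes, path-dependent risks and examples with a positive finite critical horizon are also treated.
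\end{abstract}

\section{Introduction}

Spreading an exposure over independent risks is expected to make it safer, but for losses with infinite mean it can make the exposure larger in first-order stochastic dominance. \cite{IB05} showed this for positive stable distributions and \cite{CEW25} for Pareto distributions; wider classes were found by \cite{ALO25} and \cite{M25}. A stronger effect is the reverse diversification order, under which the portfolio grows stochastically whenever its weights become more balanced in the sense of majorization. It holds for positive stable laws \citep{IB05}, for Pareto laws with infinite mean \citep{CHWZ25}, and for inverted concave laws \citep{CHSZ26}. The last paper also characterizes both effects for compound Poisson processes with positive, continuously distributed jumps.

The work closest to ours is \cite{LM26}. Its main theorem concerns L\'evy processes with paths of bounded variation. For these, the two effects hold at all horizons if and only if there are no negative jumps and $x\mapsto\nu((1/x,\infty))$ is subadditive or concave, respectively. For infinite variation without a Gaussian part, Liu and Mao obtain necessary conditions and solve the symmetric case, and they pose the general characterization as an open problem. They also show by an example that the effect of diversification can depend on the horizon, so a characterization over all horizons does not tell us what happens at a given one.

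We remove the assumption of bounded variation and, for the reverse diversification order, also the requirement of uniformity in time. Our results are the following.
\begin{enumerate}
\item[1.] We characterize both effects over all horizons for every real L\'evy process (Theorem \ref{th:1}). Negative jumps become possible, and they are limited by a new condition that links the two L\'evy tails. The dominance is strict except for Cauchy processes with drift and deterministic processes.
\item[2.] We characterize the reverse diversification order at each fixed horizon, hence for every infinitely divisible distribution (Theorem \ref{th:2}). As a consequence, if this order holds at one horizon, then it holds at all later ones.
\item[3.] We give conditions on the triplet under which the order holds, for all weights at once, at every long horizon (Proposition \ref{pr:finite}). They show that the conditions of Theorem \ref{th:1} are not necessary at a fixed horizon, where even a Gaussian part is allowed.
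\end{enumerate}

Section \ref{sec:not} fixes notation. Sections \ref{sec:all} and \ref{sec:fixed} treat all horizons and a fixed horizon, respectively. Section \ref{sec:ext} covers dependent components and path functionals, Section \ref{sec:ex} gives examples of critical horizons, and Section \ref{sec:conc} concludes. The proofs are collected in the Appendix.

\section{Notation and Preliminaries}\label{sec:not}

``Increasing'' is meant in the weak sense, and $X\st Y$ means that $\p(X>x)\le\p(Y>x)$ for all $x$. The dominance is \emph{strict} if, in addition, the two laws differ. Fix $n\ge2$, and let $\Delta_n$ be the set of vectors in $[0,1]^n$ whose entries sum to one. For $\bt,\be\in\Delta_n$, write $\bt\preceq\be$ if, for each $j$, the $j$ largest entries of $\bt$ have a sum not exceeding that of the $j$ largest entries of $\be$. Write $\bt\prec\be$ if, moreover, $\bt$ is not a permutation of $\be$. Put $\boldsymbol e_1=(1,0,\dots,0)$. The entropy $\Ent(\bt)=-\sum_i\theta_i\log\theta_i$ satisfies $\Ent(\bt)>\Ent(\be)$ when $\bt\prec\be$.

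Let $X_1,\dots,X_n$ be iid copies of $X$. In the terminology of \cite{LM26}, $X$ exhibits the \emph{non-diversification phenomenon} if
\begin{equation}\label{ND}
X\st\sum_{i=1}^n\theta_iX_i\quad\text{for all }\bt\in\Delta_n,
\end{equation}
and the \emph{reverse diversification order} if
\begin{equation}\label{RD}
\sum_{i=1}^n\eta_iX_i\st\sum_{i=1}^n\theta_iX_i\quad\text{for all }\bt,\be\in\Delta_n\text{ with }\bt\preceq\be.
\end{equation}
Taking $\be=\boldsymbol e_1$ shows that \eqref{RD} implies \eqref{ND}.

We use the truncation function $\chi(x)=\max(-1,\min(x,1))$. A L\'evy process $\{X_t\}_{t\ge0}$ has generating triplet $(A,\nu,\gamma)$ if
$$\E e^{izX_t}=\exp\Big[t\Big(-\tfrac12Az^2+i\gamma z+\int_\R\big(e^{izx}-1-iz\chi(x)\big)\nu(\d x)\Big)\Big];$$
see \cite{S99} for the general theory. We write $\mu_t$ for the law of $X_t$, and $X^\bt_t=\sum_i\theta_iX_t^{(i)}$, where the $X^{(i)}$ are iid copies of the process. The \emph{transformed L\'evy tails} are
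$$h_+(x)=\nu((1/x,\infty)),\qquad h_-(x)=\nu((-\infty,-1/x)),\qquad x>0,$$
with $h_\pm(0)=0$. They are finite, increasing and continuous at $0$. The \emph{canonical measure} \citep[Chapter XVII]{F71} is
$$K(\d x)=A\delta_0(\d x)+x^2\nu(\d x).$$
The \emph{tail difference} of an ordered pair $(\nu,\tilde\nu)$ of L\'evy measures is the function
\begin{equation}\label{eq:D}
D(u)=\begin{cases}\tilde\nu((u,\infty))-\nu((u,\infty)),&u>0,\\ \nu((-\infty,u))-\tilde\nu((-\infty,u)),&u<0.\end{cases}
\end{equation}

For $u>0$, let $T_u\rho$ be the image of a measure $\rho$ under $x\mapsto ux$. A law $\rho$ is a \emph{factor} of a law $\mu$ if $\mu=\rho*\rho'$ for some law $\rho'$. It is \emph{self-decomposable} if $T_u\rho$ is a factor of $\rho$ for all $u\in(0,1)$. Stable and exponential laws are self-decomposable, and if $\mu_1$ is self-decomposable, then so is every $\mu_t$ \citep[Section 15]{S99}.

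Finally, let $\I$ be the class of measures $q(x)\d x$ with $q:\R\to[0,\infty)$ increasing. A locally finite measure $M$ belongs to $\I$ if and only if its distributional derivative is nonnegative, that is,
\begin{equation}\label{eq:I}
\int g'\,\d M\le0\quad\text{for all nonnegative }g\in C_c^\infty(\R).
\end{equation}
The class $\I$ is invariant under each $T_u$. If $M\in\I$, $\rho$ is a law and $M*\rho$ is locally finite, then $M*\rho\in\I$.

\section{Stochastic dominance over all time horizons}\label{sec:all}

We say that a L\'evy process is of \emph{Cauchy type} if $A=0$ and $\nu(\d x)=cx^{-2}\d x$ on $\R\setminus\{0\}$ for some $c\ge0$. In that case the law of $X_t^\bt$ does not depend on $\bt$.

\begin{theorem}\label{th:1}
Let $\{X_t\}_{t\ge0}$ be a L\'evy process with an arbitrary generating triplet $(A,\nu,\gamma)$.
\begin{enumerate}[(i)]
\item Property \eqref{ND} holds for all $X_t$ with $t>0$ if and only if
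$$A=0,\qquad h_+\text{ is subadditive},\qquad h_-\text{ is superadditive},\qquad h_-\le h_+.$$
\item Property \eqref{RD} holds for all $X_t$ with $t>0$ if and only if $K\in\I$, that is,
$$A=0\quad\text{and}\quad\nu(\d x)=x^{-2}k(x)\,\d x\ \text{ for an increasing }k:\R\to[0,\infty).$$
\end{enumerate}
In each part, the conditions already follow if the property holds along a sequence $t_j\downarrow0$. When they hold and the process is not of Cauchy type, the dominance is strict for every $t>0$, provided that $\max_i\theta_i<1$ in (i) and $\bt\prec\be$ in (ii).
\end{theorem}

For subadditive $h_+$ and superadditive $h_-$, the limits
\begin{equation}\label{eq:c}
c_+=\lim_{x\to\infty}\frac{h_+(x)}x=\inf_{x>0}\frac{h_+(x)}x<\infty,\qquad
c_-=\lim_{x\to\infty}\frac{h_-(x)}x=\sup_{x>0}\frac{h_-(x)}x\le\infty
\end{equation}
exist. Hence $h_-\le h_+$ is equivalent to $c_-\le c_+$. It says that a Cauchy tail separates the two L\'evy tails: for some $c\ge0$,
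$$\nu((-\infty,-u))\le c/u\le\nu((u,\infty)),\qquad u>0.$$
The necessity of subadditivity and superadditivity, when $A=0$, is Proposition 1 of \cite{LM26}. The separation condition is what has to be added to make them sufficient.

Theorem \ref{th:1} contains Theorems 1 and 2 of \cite{LM26}. Bounded variation gives $c_+=0$ and therefore $h_-=0$, while symmetry gives $h_+=h_-$ and therefore the Cauchy type. The strict subadditivity assumed there for strictness is not needed. The condition in (ii) is a two-sided analogue, for L\'evy measures, of the requirement in \cite{CHSZ26} that $x^2f(x)$ be increasing for a probability density $f$ on $(0,\infty)$.

\begin{example}
All of the following processes are asymmetric and have infinite variation.
\begin{enumerate}[(i)]
\item The choice $k(x)=\min(e^x,1)$ gives a Cauchy process whose negative jumps are exponentially tempered. It satisfies \eqref{RD} at all horizons.
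\item Let $\nu(\d x)=x^{-2}\id_{\{x>0\}}\d x+\sum_{j\ge1}\delta_{-1/j}(\d x)$ and $A=0$. Then $h_+(x)=x$ and $h_-(x)=\lceil x\rceil-1$ for $x>0$. Thus \eqref{ND} holds at all horizons, although the negative part of $\nu$ is purely atomic. Property \eqref{RD} fails at short horizons.
\item Let $h_+(x)=x^\alpha$ and $h_-(x)=x^\beta$ with $0<\alpha<1<\beta<2$. These functions are concave and convex, respectively, but $h_-\le h_+$ is violated. Hence \eqref{ND} fails at all short horizons.
\end{enumerate}
\end{example}

\section{Stochastic dominance at a fixed time horizon}\label{sec:fixed}

At a fixed horizon, the condition $K\in\I$ is replaced by a smoothed version of itself. For $0<a\le b$, define
$$\mu_t^{a,b}=T_a\mu_t*T_b\mu_t,\qquad K^{a,b}=\int_0^1T_{a+v(b-a)}K\,\d v.$$
Thus $\mu_t^{a,b}$ is the law of $aX_t^{(1)}+bX_t^{(2)}$, and $K^{a,b}$ is the average of $T_uK$ over $u\in[a,b]$.

\begin{theorem}\label{th:2}
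Let $\{X_t\}_{t\ge0}$ be a L\'evy process with an arbitrary generating triplet.
\begin{enumerate}[(i)]
\item Fix $t>0$. Property \eqref{RD} holds for $X_t$ if and only if
\begin{equation}\label{eq:crit}
K^{a,b}*\mu_t^{a,b}\in\I\quad\text{for all }0<a\le b.
\end{equation}
\item There is a $\tau\in[0,\infty]$, not depending on $n$, such that for $t>0$, property \eqref{RD} holds for $X_t$ if and only if $t\ge\tau$. Moreover, $\tau=0$ if and only if $K\in\I$.
\end{enumerate}
\end{theorem}

We call $\tau$ the \emph{critical horizon}. Closure of stochastic dominance under convolution carries \eqref{RD} from $t$ to its integer multiples only. Part (ii) says that if an infinitely divisible law satisfies \eqref{RD}, then so does its convolution power of every real order $s\ge1$. For instance, this applies to Pareto laws with infinite mean, which are infinitely divisible and satisfy \eqref{RD} by \cite{CHWZ25}.

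For self-decomposable processes, the single case $a=b$ of \eqref{eq:crit} determines $\tau$ within a factor of two. Let
$$\sigma=\inf\{t>0:K*\mu_t\in\I\},\qquad\inf\emptyset=\infty.$$

\begin{proposition}\label{pr:sd}
Every L\'evy process satisfies $\tau\ge\sigma/2$. If $\mu_t$ has a self-decomposable factor $\rho$ with $K*\rho\in\I$, then $\tau\le t$. In particular, $\sigma/2\le\tau\le\sigma$ whenever $\mu_1$ is self-decomposable.
\end{proposition}

The lower bound is attained in Example \ref{ex:2}(ii) below.

\section{Extensions and applications}\label{sec:ext}

\subsection{Multidimensional L\'evy processes}
Let $\{\mathbf X_t\}_{t\ge0}$ be a L\'evy process in $\R^n$ with triplet $(A,\nu,\boldsymbol\gamma)$, relative to the truncation $(\chi(x_1),\dots,\chi(x_n))$. For $\bt\in\Delta_n$, let $\nu_\bt$ be the image of $\nu$ under $\mathbf x\mapsto\langle\bt,\mathbf x\rangle$, restricted to $\R\setminus\{0\}$, and put
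$$\gamma_\bt=\langle\bt,\boldsymbol\gamma\rangle+\int_{\R^n}\Big(\chi(\langle\bt,\mathbf x\rangle)-\sum_i\theta_i\chi(x_i)\Big)\nu(\d\mathbf x).$$
The next statement frees the criterion in Section 4.1 of \cite{LM26} from the assumptions of bounded variation and a common drift.

\begin{proposition}\label{pr:multi}
Fix $\bt,\be\in\Delta_n$, and let $D$ be the tail difference of $(\nu_\be,\nu_\bt)$. Then $\langle\be,\mathbf X_t\rangle\st\langle\bt,\mathbf X_t\rangle$ for all $t>0$ if and only if
$$\langle\bt,A\bt\rangle=\langle\be,A\be\rangle,\qquad D\ge0,\qquad\int_{-1}^1D(u)\,\d u\le\gamma_\bt-\gamma_\be.$$
\end{proposition}

\subsection{Path-dependent risks}
Call a measurable real functional $\Phi$ of c\`adl\`ag paths \emph{monotone} if $\Phi(\omega+\omega')\ge\Phi(\omega)$ for every increasing path $\omega'$ starting at $0$. Examples are the running maximum $\sup_{s\le t}\omega_s$, the storage content $\sup_{s\le t}(\omega_t-\omega_s-c(t-s))$, and $\int_0^tg(\omega_s)\d s$ for increasing $g$.

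\begin{proposition}\label{pr:path}
Assume either the conditions of Theorem \ref{th:1}(i) and $\be=\boldsymbol e_1$, or those of Theorem \ref{th:1}(ii) and $\bt\preceq\be$. Then $X^\be$ and $X^\bt$ can be realized on one probability space so that $X^\bt-X^\be$ is a subordinator with drift $(c_+-c_-)(\Ent(\bt)-\Ent(\be))$. Consequently, $\Phi(X^\be)\st\Phi(X^\bt)$ for every monotone $\Phi$. If $\Phi$ is also convex, then $\Phi(X)$ satisfies \eqref{ND}.
\end{proposition}

The ruin and storage comparisons of \cite{LM26} therefore extend to processes with infinite variation and negative jumps. When $K\in\I$, ruin probabilities increase whenever the weights become more balanced.

\section{Examples: positive and finite critical horizons}\label{sec:ex}

The following conditions ask for monotonicity of $k$ only outside a bounded set.

\begin{proposition}\label{pr:finite}
The critical horizon is finite in each of the following cases.
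\begin{enumerate}[(i)]
\item $A=0$ and $\nu(\d x)=x^{-2}k(x)\id_{\{x>0\}}\d x$, where for some $c,L>0$ and $R\ge1$ we have $k(x)\ge c\min(x,1)$ for $x>0$, $k\le L$ on $(0,R)$, and $k$ is increasing on $[R,\infty)$. In this case $\tau\le LR/c^2$.
\item $A$ is arbitrary, $\nu(\d x)\ge cx^{-2}\d x$ on $\R\setminus\{0\}$ for some $c>0$, and $\nu(\d x)=x^{-2}k(x)\d x$ outside a bounded interval, where $k:\R\to[0,\infty)$ is increasing and nonconstant.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:2}
\begin{enumerate}[(i)]
\item Take $k(x)=c\sqrt x+xe^{-x}$ in Proposition \ref{pr:finite}(i). The process is the sum of a $1/2$-stable subordinator and a gamma process, so it has bounded variation, and $\tau<\infty$. Here $h_+(x)=2c\sqrt x+\int_{1/x}^\infty y^{-1}e^{-y}\d y$. Since $\int_2^\infty y^{-1}e^{-y}\d y\le e^{-1}\int_1^\infty y^{-1}e^{-y}\d y$, we have $h_+(1)>2h_+(1/2)$ for small $c$. Then \eqref{ND} fails at all short horizons, while \eqref{ND} and \eqref{RD} hold at all long ones.
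\item Let $K=A\delta_0+k(x)\d x$ with $A>0$, where $k=c_1$ on $(-\infty,0)$, $k=c_2$ on $[0,\infty)$ and $0<c_1<c_2$. This is a Brownian motion plus a skewed $1$-stable process. Theorem \ref{th:2} and Proposition \ref{pr:finite}(ii) give $0<\tau<\infty$. In fact, $\tau=\sigma/2$. To see this, scale so that $a+b=2$. Then $K^{a,b}=K+(\ell-1)k(x)\d x$, where $\ell\ge1$ is the average of $1/u$ over $[a,b]$. The law $\mu_t^{a,b}$ has L\'evy measure $2t\nu$ and Gaussian variance $t(a^2+b^2)A\ge2tA$, so $\mu_{2t}$ is one of its factors. Hence $K*\mu_{2t}\in\I$ implies \eqref{eq:crit}.
\end{enumerate}
\end{example}

In the example in Section 6 of \cite{LM26}, dominance at long horizons is proved for two weights bounded away from zero. Here one horizon serves all weights and all $n$, and the stronger order holds. By rescaling time, every value in $(0,\infty)$ is a critical horizon. Thus the sequence $t_j\downarrow0$ in Theorem \ref{th:1} cannot be replaced by any set of horizons bounded away from zero.

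\section{Conclusion}\label{sec:conc}

Both adverse diversification effects over all horizons are now characterized for every real L\'evy process by explicit conditions on its triplet. For the reverse diversification order we also have an exact criterion at each horizon, and the horizons at which it holds form a half-line, possibly empty.

Two questions remain. The criterion \eqref{eq:crit} involves the law $\mu_t$, and we have only sufficient conditions for $\tau<\infty$ that can be read directly from the triplet. Also, we have no analogue of Theorem \ref{th:2} for the weaker property \eqref{ND}, and we have not determined whether its set of horizons must be a half-line.

\section{Appendix}

\subsection{Proofs for Sections \ref{sec:all} and \ref{sec:ext}}

We begin with a comparison lemma, which is assembled from known methods. Comparisons through L\'evy tails appear in \cite{ST93} and \cite{BR07}. The coupling below is the one used in Theorem 4.1 of \cite{C16}, and related necessary conditions for L\'evy-type processes are given by \cite{W09}. We include a proof because we need the exact drift condition with no integrability assumption.

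\begin{lemma}\label{le:comp}
Let $X$ and $\tilde X$ be L\'evy processes with triplets $(A,\nu,\gamma)$ and $(\tilde A,\tilde\nu,\tilde\gamma)$, and let $D$ be given by \eqref{eq:D}. The following are equivalent.
\begin{enumerate}[(a)]
\item $X_{t_j}\st\tilde X_{t_j}$ along some sequence $t_j\downarrow0$.
\item $A=\tilde A$, $D\ge0$, and $d:=\tilde\gamma-\gamma-\int_{-1}^1D(u)\d u\ge0$.
\item The processes can be realized so that $\tilde X-X$ is a subordinator.
\end{enumerate}
The subordinator in (c) can be chosen to have drift $d$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $0\le g\in C_c^\infty(\R)$ and $\varphi(x)=\int_0^xg(u)\d u$, which is bounded and increasing. By Dynkin's formula,
$$\lim_{t\downarrow0}t^{-1}\E\varphi(X_t)=\gamma g(0)+\tfrac12Ag'(0)+\int\big(\varphi(x)-g(0)\chi(x)\big)\nu(\d x).$$
The integrand equals $\int_0^x(g(u)-g(0)\id_{\{|u|\le1\}})\d u$. We subtract this identity from the one for $\tilde X$. Fubini's theorem applies because $g(u)-g(0)=O(|u|)$, and it gives
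\begin{equation}\label{eq:gen}
(\tilde\gamma-\gamma)g(0)+\tfrac12(\tilde A-A)g'(0)+\int\big(g(u)-g(0)\id_{\{|u|\le1\}}\big)D(u)\,\d u\ge0.
\end{equation}
Functions $g$ supported away from $0$ show that $D\ge0$ almost everywhere, hence everywhere by one-sided continuity. Now take $g$ supported in $[-1,1]$ with $g(0)=1$, and apply \eqref{eq:gen} to $g(\cdot/\varepsilon)$ for $0<\varepsilon<1$:
$$\tilde\gamma-\gamma+\frac{(\tilde A-A)g'(0)}{2\varepsilon}+\int_{|u|\le\varepsilon}\big(g(u/\varepsilon)-1\big)D(u)\,\d u\ \ge\ \int_{\varepsilon<|u|\le1}D(u)\,\d u\ \ge\ 0.$$
The integral on the left is $o(1/\varepsilon)$, since $\int_{-1}^1|u|D(u)\d u<\infty$. Thus $(\tilde A-A)g'(0)\ge0$. As $g'(0)$ can have either sign, $\tilde A=A$. Choosing $g\le1$ and letting $\varepsilon\downarrow0$ gives $d\ge0$.

(b)$\Rightarrow$(c). For $r>0$, and with $\sup\emptyset=0$, put
$$q(r)=\sup\{u>0:\nu((u,\infty))>r\},\qquad q(-r)=-\sup\{u>0:\nu((-\infty,-u))>r\}.$$
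Define $\tilde q$ from $\tilde\nu$ in the same way. On $\R\setminus\{0\}$, the images of Lebesgue measure under $q$ and $\tilde q$ are $\nu$ and $\tilde\nu$. Since $D\ge0$, we have $q\le\tilde q$, and Tonelli's theorem gives
$$\int_\R\big(\chi(\tilde q(r))-\chi(q(r))\big)\d r=\int_{-1}^1D(u)\,\d u<\infty.$$
Let $\Pi$ be a Poisson random measure on $(0,\infty)\times\R$ with Lebesgue intensity, and let $W$ be an independent Brownian motion. By the L\'evy--It\^o construction, we can take
$$X_t=\gamma t+\sqrt A\,W_t+\lim_{m\to\infty}\Big(\int_{(0,t]\times[-m,m]}q(r)\,\Pi(\d s,\d r)-t\int_{-m}^m\chi(q(r))\,\d r\Big),$$
with the limit in probability, and likewise $\tilde X_t$ with the same $\Pi$ and $W$. Then
$$\tilde X_t-X_t=d\cdot t+\int_{(0,t]\times\R}(\tilde q(r)-q(r))\,\Pi(\d s,\d r),$$
which is a subordinator with drift $d$. Finally, (c) gives $X_t\st\tilde X_t$ for all $t$, and so implies (a).
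\end{proof}

\noindent{\bf Proof of Theorem \ref{th:1}.}
Terms with zero weight are omitted from all sums. Let $h=h_+-h_-$. For $0<a\le1$,
$$\int\big(\chi(ax)-a\chi(x)\big)\nu(\d x)=a\int_1^{1/a}h(1/u)\,\d u=a\int_a^1\frac{h(v)}{v^2}\,\d v.$$
Hence $X^\bt$ has triplet $(A\sum_i\theta_i^2,\sum_iT_{\theta_i}\nu,\gamma_\bt)$, where $\gamma_\bt=\gamma+\sum_i\theta_i\int_{\theta_i}^1h(v)v^{-2}\d v$. We apply Lemma \ref{le:comp} to the pair $(X^\be,X^\bt)$. Its tail difference is, for $u>0$,
\begin{equation}\label{eq:Dh}
D(u)=\sum_i\big(h_+(\theta_i/u)-h_+(\eta_i/u)\big),\qquad D(-u)=\sum_i\big(h_-(\eta_i/u)-h_-(\theta_i/u)\big).
\end{equation}
For $R>1$ we have $\int_{1/R}^1h(a/u)\d u=a\int_a^{aR}h(v)v^{-2}\d v$. As both weight vectors sum to one, it follows that
\begin{equation}\label{eq:ER}
\gamma_\bt-\gamma_\be-\int_{1/R<|u|\le1}D(u)\,\d u=\sum_i\theta_i\int_{\theta_iR}^R\frac{h(v)}{v^2}\,\d v-\sum_i\eta_i\int_{\eta_iR}^R\frac{h(v)}{v^2}\,\d v.
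\end{equation}

Suppose that $h_+$ is subadditive and $h_-$ is superadditive. By monotonicity,
\begin{equation}\label{eq:Fek}
h_+(y)\le(y+v)\frac{h_+(v)}v,\qquad h_-(y)\ge(y-v)\frac{h_-(v)}v,\qquad y,v>0.
\end{equation}
Dividing by $y$ and letting $y\to\infty$ proves \eqref{eq:c}, which is Fekete's lemma. Thus $h(v)/v\to c_+-c_-$ as $v\to\infty$. If $D\ge0$ and $c_-<\infty$, then letting $R\to\infty$ in \eqref{eq:ER} yields
\begin{equation}\label{eq:d}
d=(c_+-c_-)\big(\Ent(\bt)-\Ent(\be)\big).
\end{equation}
If $c_-=\infty$, $\be=\boldsymbol e_1$ and $\max_i\theta_i<1$, the same limit gives $d=-\infty$.

We first prove (i), so let $\be=\boldsymbol e_1$. The Gaussian coefficients agree for all $\bt$ if and only if $A=0$. By \eqref{eq:Dh}, $D\ge0$ for all $\bt$ if and only if $h_+$ is subadditive and $h_-$ is superadditive. In that case, $d\ge0$ for all $\bt$ if and only if $c_-\le c_+$, that is, $h_-\le h_+$. Lemma \ref{le:comp} now gives (i), including the assertion about sequences.

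Next we prove (ii). Suppose that \eqref{RD} holds along $t_j\downarrow0$. By (i), $A=0$ and $c_-\le c_+$. Take $\bt=(1/2,1/2,0,\dots,0)$ and $\be=(\lambda,1-\lambda,0,\dots,0)$. Then $D\ge0$ for all $\lambda$ says that $h_+$ is midpoint concave and $h_-$ is midpoint convex. Being monotone, they are concave and convex. Using right derivatives, set $k(x)=h_+'(1/x)$ for $x>0$, $k(x)=h_-'(-1/x)$ for $x<0$, and $k(0)=c_+$. Then $\nu(\d x)=x^{-2}k(x)\d x$. The function $k$ is increasing on each half-line, and $k(0-)=c_-\le c_+=k(0+)$. Hence $K\in\I$.

Conversely, if $K\in\I$, then $h_\pm(x)=\int_0^xk(\pm1/v)\d v$. So $h_+$ is concave, $h_-$ is convex, and $c_\pm=k(0\pm)$. For $\bt\preceq\be$, the majorization inequality for concave functions \citep[3.C.1]{MOA11} gives $D\ge0$, and \eqref{eq:d} gives $d\ge0$. Lemma \ref{le:comp} yields \eqref{RD} at all horizons.

It remains to prove strictness. Suppose that $X_t^\bt$ and $X_t^\be$ have the same law for some $t>0$ and $\bt\prec\be$, where $\be=\boldsymbol e_1$ in case (i). Their triplets agree, so $D=0$ and $d=0$. By \eqref{eq:d}, $c_+=c_-$. It suffices to show that $h_+$ and $h_-$ are linear, for then the process is of Cauchy type.

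In case (i), $h_\pm(x)=\sum_ih_\pm(\theta_ix)$ for all $x$. Iterating $m$ times gives $h_\pm(x)=\sum_jh_\pm(v_j)$, where $\sum_jv_j=x$ and $0<v_j\le\varepsilon_m:=x(\max_i\theta_i)^m$. By \eqref{eq:Fek}, for $y>\varepsilon_m$,
$$h_+(x)\ge\frac{x\,h_+(y)}{y+\varepsilon_m},\qquad h_-(x)\le\frac{x\,h_-(y)}{y-\varepsilon_m}.$$
Letting $m\to\infty$ and then exchanging $x$ and $y$ shows that $h_\pm(x)/x$ is constant.

In case (ii), let $f$ be $h_+$ or $x\mapsto c_-x-h_-(x)$. It is increasing and concave with $f(0+)=0$, so $f(x)=cx+\int_{(0,\infty)}\min(x,s)\,\pi(\d s)$ for a constant $c$ and a nonnegative measure $\pi$. The function $G(s)=\sum_i(\min(\theta_i,s)-\min(\eta_i,s))$ is continuous and nonnegative. It is positive on some open interval $J$, since $\bt$ is not a permutation of $\be$. Now $D=0$ gives $\int G(s/x)\pi(\d s)=0$, so $\pi(xJ)=0$ for all $x>0$. Hence $\pi=0$ and $f$ is linear. \qed

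\medskip
\noindent{\bf Proof of Proposition \ref{pr:multi}.}
The process $\langle\bt,\mathbf X_t\rangle$ has triplet $(\langle\bt,A\bt\rangle,\nu_\bt,\gamma_\bt)$, so Lemma \ref{le:comp} applies. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{pr:path}.}
The coupling comes from Lemma \ref{le:comp} and \eqref{eq:d}. Under it, $\Phi(X^\be)\le\Phi(X^\bt)$ almost surely. For the last assertion, take $\be=\boldsymbol e_1$ and use $\Phi(\sum_i\theta_iX^{(i)})\le\sum_i\theta_i\Phi(X^{(i)})$. \qed

\subsection{Proofs for Sections \ref{sec:fixed} and \ref{sec:ex}}

We differentiate with respect to the weight, a device that goes back to \cite{P65}. No moments are available, so the convolutions in \eqref{eq:crit} could a priori be infinite. Lemma \ref{le:tail} supplies the estimate that excludes this.

In the next two lemmas, $X$ and $X'$ are iid with an arbitrary law $\mu$, and $Y_\lambda=\lambda X+(1-\lambda)X'$.

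\begin{lemma}\label{le:flux}
For almost every $\lambda\in(0,1)$, the expectation $\zeta_\lambda(B)=\E[(X-X')\id_{\{Y_\lambda\in B\}}]$ converges absolutely for all bounded Borel sets $B$. Property \eqref{RD} holds for $X$ if and only if $\zeta_\lambda\ge0$ for almost every $\lambda\in(0,1/2)$.
\end{lemma}

\begin{proof}
If $\bt\preceq\be$, then $\bt$ is obtained from $\be$ by finitely many steps, each of which replaces two entries by two entries lying between them and having the same sum \citep[2.B.1]{MOA11}. Stochastic dominance is preserved by positive scaling and by adding independent variables. Thus \eqref{RD} is equivalent to
\begin{equation}\label{eq:two}
Y_\lambda\st Y_{\lambda'}\quad\text{for }0\le\lambda\le\lambda'\le1/2.
\end{equation}
The map $\lambda\mapsto Y_\lambda$ is affine with slope $X-X'$. Hence $\int_0^1|X-X'|\id_{\{|Y_\lambda|\le m\}}\d\lambda\le2m$ for each $m$, which proves the first claim. The same bound justifies Fubini's theorem in
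$$\E\varphi(Y_{\lambda'})-\E\varphi(Y_\lambda)=\int_\lambda^{\lambda'}\Big(\int g\,\d\zeta_u\Big)\d u,\qquad\varphi'=g\in C_c^\infty(\R).$$
The functions $\varphi$ with $g\ge0$ generate the order $\st$, and nonnegativity of $\zeta_u$ can be tested on a fixed countable family of such $g$. This gives the second claim.
\end{proof}

For a finite measure $\rho$, define
$$N(\rho)=\sup\big\{y^2\rho(I):\ y>0,\ I\subseteq(-\infty,-y]\text{ an interval of length at most }1\big\}.$$
Thus $N(\rho)<\infty$ means that $\rho([-y-1,-y])=O(y^{-2})$ as $y\to\infty$.

\begin{lemma}\label{le:tail}
If \eqref{RD} holds for $X$, then $N(\mu)<\infty$.
\end{lemma}

\begin{proof}
Fix $m>0$ with $\p(|X|\le m)\ge1/2$.

\emph{Step 1: $\p(X\le-y)=O(1/y)$.} Put $S=(X+X')/2$, $V=|X-X'|/4$ and $Z_R=(V-|S+R|)_+$ for $R\ge0$. The function $w(x)=x_--(x+R)_-$ is bounded and decreasing, and
$$w(S+V)+w(S-V)-2w(S)=Z_0-Z_R.$$
The left side has expectation $2\E w(Y_{1/4})-2\E w(Y_{1/2})$, which is nonnegative by \eqref{eq:two}. Since $|Z_0-Z_R|\le R$, we obtain
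\begin{equation}\label{eq:B}
\E(Z_R-Z_0)_+\le\E(Z_0-Z_R)_+\le B(R):=\E\min(Z_0,R)<\infty.
\end{equation}
The function $B(R)$ is increasing and $B(R)/R$ is decreasing. Moreover, $Z_0>0$ only if $XX'<0$ and $1/3<|X/X'|<3$, and always $Z_0\le\frac12\min(|X|,|X'|)$.

Let $y\ge24m$ and $R=2y/3$. On the event $\{y\le-X\le2y,\ |X'|\le m\}$ we have $Z_0=0$ and
$$Z_R\ge\min\Big(R+\frac{X+3X'}4,\ -R-\frac{3X+X'}4\Big)\ge\frac y{12}-m\ge\frac y{24}.$$
Hence \eqref{eq:B} gives
\begin{equation}\label{eq:dy}
\p(y\le-X\le2y)\le48B(y)/y,\qquad y\ge24m.
\end{equation}
Let $p_j=\p(2^j<-X\le2^{j+1})$ and $r_j=\p(2^j/3<X<6\cdot2^j)$. The intervals defining $r_j$ have bounded overlap, so $\sum_jr_j<\infty$. Choose $J$ with $2^J\ge24m$ and $96\sum_{j\ge J}r_j\le1/2$. Splitting according to the size of the negative one of $X$ and $X'$, and using \eqref{eq:dy}, we find for every $R>0$ that
\begin{align*}
B(R)&\le2^J+2\sum_{j\ge J}\min(2^j,R)\,p_jr_j\\
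&\le2^J+96\sum_{j\ge J}\min(1,2^{-j}R)B(2^j)\,r_j\le2^J+\tfrac12B(R).
\end{align*}
The last step uses $\min(1,2^{-j}R)B(2^j)\le B(R)$. So $B\le2^{J+1}$, and summing \eqref{eq:dy} over $y,2y,4y,\dots$ completes Step 1.

\emph{Step 2: the local bound.} Let $y>m$, $r=m+1$ and $E_\lambda=\{|Y_\lambda+\lambda y|\le r\}$. This event contains $\{X\in[-y-1,-y],\ |X'|\le m\}$. By Lemma \ref{le:flux}, for almost every $\lambda\in(1/4,1/2)$,
$$\tfrac12(y-m)\,\mu([-y-1,-y])\le\E[(X'-X)_+\id_{E_\lambda}]\le\E[(X-X')_+\id_{E_\lambda}].$$
Suppose that $X>X'$. Then $\lambda\mapsto Y_\lambda+\lambda y$ has slope greater than $X-X'$, and $E_\lambda$ forces $X'\le Y_\lambda\le r-y/4$. Integrating over $\lambda\in(1/4,1/2)$ therefore gives
$$\tfrac18(y-m)\,\mu([-y-1,-y])\le2r\,\p(X'\le r-y/4).$$
The right side is $O(1/y)$ by Step 1.
\end{proof}

We return to a L\'evy process. Let $X_t'$ be an independent copy of $X_t$, and consider the condition
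\begin{equation}\label{eq:T}
\sup_{y\ge0}K([-y-1,-y])<\infty.
\end{equation}
Part (c) below rests on the Stein-type identity for infinitely divisible laws; see \cite{AH19} for the case of a finite mean.

\begin{lemma}\label{le:id}
\begin{enumerate}[(a)]
\item Condition \eqref{eq:T} holds if \eqref{RD} holds for some $X_t$ with $t>0$, or if $K*\rho\in\I$ for some law $\rho$.
\item Assume \eqref{eq:T}. For $t>0$ and $g\in C_c(\R)$, the integral
$$\int g\,\d(T_uK*\mu_t^{a,b})=\int\E g(aX_t+bX_t'+uz)\,K(\d z)$$
converges absolutely and is continuous in $(u,a,b)\in(0,\infty)^3$.
\item Assume \eqref{eq:T}. For $t>0$, $0<a<b$ and $g\in C_c^\infty(\R)$,
\begin{equation}\label{eq:key}
\E\big[(X_t-X_t')\,g(aX_t+bX_t')\big]=-t(b-a)\int g'\,\d(K^{a,b}*\mu_t^{a,b}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_1$ be the restriction of $\nu$ to $\{|z|>1\}$, so that \eqref{eq:T} is equivalent to $N(\nu_1)<\infty$. Write $X_t=U+J$, where $J$ is compound Poisson with L\'evy measure $t\nu_1$, and $U$ is independent of $J$ and has all moments. Let $\rho_t$ be the law of $U$, and put $Y=aX_t+bX_t'$.

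(a) If $\rho$ is a law with $\rho([-m,m])\ge1/2$, then $M(I)\le2(M*\rho)(I+[-m,m])$ for every measure $M$ and interval $I$. With $M=K$, this proves \eqref{eq:T} when $K*\rho\in\I$, because an increasing density is bounded on left half-lines. If \eqref{RD} holds for $X_t$, take $M=\nu_1$ and $\rho=\rho_t$, and use Lemma \ref{le:tail} together with $\mu_t\ge te^{-t\nu_1(\R)}\nu_1*\rho_t$.

(b) If a sum of $j$ independent variables is at most $-y$, then one of them is at most $-y/j$. Conditioning on the others shows that, for laws $\pi_1,\dots,\pi_j$,
\begin{equation}\label{eq:N}
N(\pi_1*\dots*\pi_j)\le j^2\sum_{i=1}^jN(\pi_i).
\end{equation}
We have $N(\rho_t)\le\E U^2$ and $N(\nu_1)<\infty$. Conditioning on the Poisson number of jumps in $J$ and using \eqref{eq:N} gives $N(\mu_t)<\infty$. Also, $N(T_a\mu_t)\le\lceil1/a\rceil a^2N(\mu_t)$. So $N(\mu_t^{a,b})$ is locally bounded in $(a,b)$.

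Let $u,a,b\in[\delta,1/\delta]$ and let $g$ vanish outside $[-m,m]$. Below, $L$ is large and $C$ does not depend on $u,a,b,L$. The bound on $N(\mu_t^{a,b})$ gives
$$\int_{z>L}\p(|Y+uz|\le m)\,K(\d z)\le C\nu((L,\infty)).$$
For $z<-L$, the condition $|Y+uz|\le m$ confines $z$ to an interval of length at most $2m/\delta$ and forces $Y\ge\delta L-m$. Hence \eqref{eq:T} gives
$$\int_{z<-L}\p(|Y+uz|\le m)\,K(\d z)\le C\,\p\big(|X_t|+|X_t'|\ge\delta(\delta L-m)\big).$$
Both bounds tend to $0$ as $L\to\infty$. The integral over $|z|\le L$ is finite and continuous by dominated convergence, and (b) follows.

(c) Let $\beta=\E U/t$. Differentiating the characteristic function of $U$ shows that
$$\E[Uf(U)]=t\,\E\Big[\beta f(U)+Af'(U)+\int_{|z|\le1}z\big(f(U+z)-f(U)\big)\nu(\d z)\Big]$$
for $f(x)=e^{i\xi x}$. By Fourier inversion, this holds for all $f\in C_c^\infty(\R)$. We apply it conditionally on $(J,X_t')$. Next, conditioning on the number of jumps in $J$ and using their exchangeability gives
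$$\E[Jg(Y)]=t\int_{|z|>1}z\,\E g(Y+az)\,\nu(\d z).$$
This is legitimate because $\int_{|z|>1}|z|\,\E|g(Y+az)|\nu(\d z)<\infty$ by (b). Adding the two identities, we obtain
$$\E[X_tg(Y)]=t\,\E\Big[\beta g(Y)+aAg'(Y)+\int z\big(g(Y+az)-g(Y)\id_{\{|z|\le1\}}\big)\nu(\d z)\Big].$$
The same formula holds for $\E[X_t'g(Y)]$, with $b$ in place of $a$ and the same $Y$. Subtracting,
\begin{align*}
\E[(X_t-X_t')g(Y)]&=t\,\E\Big[(a-b)Ag'(Y)+\int z\big(g(Y+az)-g(Y+bz)\big)\nu(\d z)\Big]\\
&=-t\int_a^b\int\E g'(Y+uz)\,K(\d z)\,\d u.
\end{align*}
Here Fubini's theorem is justified by (b) applied to $|g'|$. This is \eqref{eq:key}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:2}.}
Write $M_t^{a,b}=K^{a,b}*\mu_t^{a,b}$. We first prove (i). Suppose that \eqref{RD} holds for $X_t$. By Lemma \ref{le:id}(a) and (b), condition \eqref{eq:T} holds and each $M_t^{a,b}$ is locally finite. Let $0\le g\in C_c^\infty(\R)$. Lemma \ref{le:flux} and \eqref{eq:key} give $\int g'\,\d M_t^{\lambda,1-\lambda}\le0$ for almost every $\lambda\in(0,1/2)$. By the continuity in Lemma \ref{le:id}(b), this holds for every $\lambda\in(0,1/2]$. Thus $M_t^{\lambda,1-\lambda}\in\I$ by \eqref{eq:I}. Since $T_rM_t^{a,b}=M_t^{ra,rb}$, we obtain \eqref{eq:crit}.

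Conversely, assume \eqref{eq:crit}. The case $a=b=1$ reads $K*\mu_{2t}\in\I$, so \eqref{eq:T} holds. Then \eqref{eq:key} and \eqref{eq:I} show that $\zeta_\lambda\ge0$ for almost every $\lambda\in(0,1/2)$, and Lemma \ref{le:flux} gives \eqref{RD}.

For (ii), suppose that \eqref{RD} holds for $X_t$, and let $s>t$. The measure $K^{a,b}$ does not depend on time, so
$$M_s^{a,b}=M_t^{a,b}*\mu_{s-t}^{a,b}.$$
This measure is locally finite by Lemma \ref{le:id}, hence belongs to $\I$. By (i), \eqref{RD} holds for $X_s$. The set of horizons at which \eqref{RD} holds is also closed in $(0,\infty)$, because $\mu_t$ is weakly continuous in $t$ and $\st$ is preserved under weak limits. This proves that $\tau$ exists. It does not depend on $n$ because \eqref{eq:crit} does not, and the last assertion is Theorem \ref{th:1}(ii). \qed

\medskip
\noindent{\bf Proof of Proposition \ref{pr:sd}.}
If \eqref{RD} holds for $X_t$, then $K*\mu_{2t}\in\I$ by \eqref{eq:crit}. Hence $\sigma\le2\tau$.

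Now let $\rho$ be a self-decomposable factor of $\mu_t$ with $K*\rho\in\I$. Then \eqref{eq:T} holds. For $a\le u\le b$, the law $T_u\rho$ is a factor of $T_b\rho$, and therefore of $\mu_t^{a,b}$. So $T_uK*\mu_t^{a,b}$ is the convolution of $T_u(K*\rho)\in\I$ with a law. It is locally finite by Lemma \ref{le:id}(b), hence belongs to $\I$. Averaging \eqref{eq:I} over $u\in[a,b]$ gives \eqref{eq:crit}, so $\tau\le t$. The final assertion follows by taking $\rho=\mu_t$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{pr:finite}.}
In each case we exhibit a factor to which Proposition \ref{pr:sd} applies.

(i) The hypotheses imply $c\le L$. Let $\varepsilon=c/(LR)\le1$, and let $\rho$ be the exponential law with rate $\varepsilon$, whose L\'evy density is $x^{-1}e^{-\varepsilon x}$ on $(0,\infty)$. Since
$$xe^{-\varepsilon x}\le\min(x,1)/\varepsilon\le k(x)/(c\varepsilon),$$
$\rho$ is a factor of $\mu_t$ for $t=1/(c\varepsilon)=LR/c^2$. The density of $K*\rho$ vanishes on $(-\infty,0]$, and for $x>0$ it equals
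$$q(x)=\varepsilon\int_0^xe^{-\varepsilon(x-y)}k(y)\,\d y.$$
As $q'=\varepsilon(k-q)$ almost everywhere, it suffices to check that $q\le k$. For $0<x\le R$, we have $q(x)\le\varepsilon Lx=cx/R\le k(x)$. For $x>R$, using $q(R)\le c\le k(x)$,
$$q(x)\le e^{-\varepsilon(x-R)}q(R)+\big(1-e^{-\varepsilon(x-R)}\big)k(x)\le k(x).$$

(ii) Write $K=k(x)\d x+K_0$, where $K_0$ is a finite signed measure on $[-R,R]$ with total variation $\|K_0\|$. Enlarge $R$ so that the Stieltjes measure $\d k$ gives mass $m>0$ to $[-R,R]$. The Cauchy density $p_s(x)=s/(\pi(s^2+x^2))$ satisfies $|p_s'|\le p_s/s$. Hence $e^{-1}\le p_s(x-y)/p_s(x)\le e$ for $|y|\le R\le s$. The function $K*p_s$ is finite because $\int(1+x^2)^{-1}K(\d x)<\infty$, and
$$(K*p_s)'=\d k*p_s+K_0*p_s'\ge\Big(\frac me-\frac{e\|K_0\|}s\Big)p_s\ge0$$
for large $s$. The law with density $p_s$ has L\'evy measure $(s/\pi)x^{-2}\d x$, so it is a factor of $\mu_t$ for $t=s/(\pi c)$. \qed

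\begin{thebibliography}{99}

\bibitem[Arab et al.(2025)]{ALO25} Arab, I., Lando, T. and Oliveira, P. E. (2025). Convex combinations of random variables stochastically dominate the parent for a new class of heavy-tailed distributions. arXiv:2411.14926.

\bibitem[Arras and Houdr\'e(2019)]{AH19} Arras, B. and Houdr\'e, C. (2019). \emph{On Stein's Method for Infinitely Divisible Laws with Finite First Moment}. Springer. arXiv:1712.10051.

\bibitem[Bergenthum and R\"uschendorf(2007)]{BR07} Bergenthum, J. and R\"uschendorf, L. (2007). Comparison of semimartingales and L\'evy processes. \emph{Annals of Probability}, 35, 228--254.

\bibitem[Chen et al.(2025a)]{CEW25} Chen, Y., Embrechts, P. and Wang, R. (2025a). An unexpected stochastic dominance: Pareto distributions, dependence, and diversification. \emph{Operations Research}, 73, 1336--1344.

\bibitem[Chen et al.(2026)]{CHSZ26} Chen, Y., Hu, T., Shneer, S. and Zou, Z. (2026). Stochastic dominance for linear combinations of infinite-mean risks. arXiv:2505.01739.

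\bibitem[Chen et al.(2025b)]{CHWZ25} Chen, Y., Hu, T., Wang, R. and Zou, Z. (2025b). Diversification for infinite-mean Pareto models without risk aversion. arXiv:2404.18467.

\bibitem[Criens(2016)]{C16} Criens, D. (2016). Monotone and convex stochastic orders for processes with independent increments. arXiv:1606.04993.

\bibitem[Feller(1971)]{F71} Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Ibragimov(2005)]{IB05} Ibragimov, R. (2005). \emph{New Majorization Theory in Economics and Martingale Convergence Results in Econometrics}. PhD thesis, Yale University.

\bibitem[Liu and Mao(2026)]{LM26} Liu, P. and Mao, T. (2026). Risk diversification for infinitely divisible distributions. arXiv:2609.25452.

\bibitem[Marshall et al.(2011)]{MOA11} Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

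\bibitem[M\"uller(2025)]{M25} M\"uller, A. (2025). Some remarks on the effect of risk sharing and diversification for infinite mean risks. \emph{ASTIN Bulletin}.

\bibitem[Proschan(1965)]{P65} Proschan, F. (1965). Peakedness of distributions of convex combinations. \emph{Annals of Mathematical Statistics}, 36, 1703--1706.

\bibitem[Samorodnitsky and Taqqu(1993)]{ST93} Samorodnitsky, G. and Taqqu, M. S. (1993). Stochastic monotonicity and Slepian-type inequalities for infinitely divisible and stable random vectors. \emph{Annals of Probability}, 21, 143--160.

\bibitem[Sato(1999)]{S99} Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem[Wang(2009)]{W09} Wang, J.-M. (2009). Stochastic comparison and preservation of positive correlations for L\'evy-type processes. \emph{Acta Mathematica Sinica, English Series}, 25, 741--758.

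\end{thebibliography}

\end{document}
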